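\documentclass[12pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=2.5cm]{geometry}
\usepackage{parskip}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\usepackage[hidelinks]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\RP}{\mathbb{R}\mathrm{P}}
\newcommand{\sca}[1]{\left\langle #1\right\rangle}

\title{An elementary proof of the multi-dimensional\\ consistency of principal binets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent
\textbf{Abstract.}
A principal binet assigns points of Euclidean space to the vertices and faces of a square lattice, subject to planarity conditions and to the orthogonality of dual edges.
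Using a lift to M\"obius geometry, Affolter and Techter proved that the orthogonality is a consistent reduction, so that principal binets are multi-dimensionally consistent.
We give a direct proof.
Orthogonality at nine edges of a cube forces its six face normals through one point, and this gives orthogonality at the other three edges.
We also give a short proof that the underlying system of conjugate binets is consistent.

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:introduction}

Curvature line parametrizations have several counterparts in discrete differential geometry, among them circular nets, conical nets and principal contact element nets \cite{BS07,BS08}.
The \emph{principal binets} of Affolter and Techter \cite{AT26a} include all three, by placing points on the faces of the lattice as well as on its vertices.
They are closely related to Dellinger's principal checkerboard patterns \cite{Del23}, and their orthogonality condition goes back to discrete confocal quadrics \cite{BSST16}.

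The \emph{consistency principle} of Bobenko and Suris \cite{BS07} asks that a discretization extend from $\Z^2$ to lattices of any dimension.
For principal binets this is the main result of \cite{AT26b}.
The purpose of this note is to prove that result more simply, for every lattice dimension $N\ge3$ and every ambient dimension $n\ge3$.
The proof is self-contained.

\subsection*{Results and context}

We use the definitions of \cite{AT26b}.
Let $D_N$ be the set of all vertices and two-dimensional faces of $\Z^N$.
For $d,d'\in D_N$ write $d\sim d'$ if one of them is a face and the other is a vertex of that face.
The symbol $\vee$ denotes the projective span, and $\R^n$ is regarded as an affine chart of $\RP^n$.

\begin{definition}
  \label{def:conjugate}
  A map $b:D_N\to\RP^n$ is a \emph{conjugate binet} if
  \[
    \square b(d)\coloneqq\bigvee_{d'\sim d} b(d')
  \]
  is a plane for every $d\in D_N$.
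  \emph{Initial data} are defined in the same way, with $D_N$ replaced by the set of vertices and faces in the two-dimensional coordinate planes.
\end{definition}

Conjugate binets form a \emph{3D-system}: the points and planes at seven vertices of a cube determine those at the eighth.
Section~\ref{sec:preliminaries} recalls this rule and fixes the meaning of ``non-degenerate'' and ``generic''.
For $N>3$ a vertex can be reached through several cubes, and \emph{multi-dimensional consistency} means that the results agree.

\begin{theorem}[{\cite[Theorem~1.3]{AT26b}}]
  \label{th:conjugate}
  Generic initial data extend to a unique conjugate binet on $D_N$.
\end{theorem}

The part of this statement that concerns the vertex points is due to Doliwa and Santini \cite{DS97}.
For the face points, Affolter and Techter construct a bijection with nets on vertices, treating three types of faces in each direction of the bijection.
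In Section~\ref{sec:consistency} we instead project to $\RP^3$, where the claim for the face points is the dual of the claim for the vertex points.

A \emph{cross} $(v,f,v',f')$ consists of an edge $(v,v')$ and two distinct faces $f,f'$ containing it.

\begin{definition}
  A conjugate binet $b:D_N\to\R^n$ is \emph{principal} if every cross satisfies
  \begin{equation}
    \label{eq:cross}
    \sca{b(v)-b(v'),\,b(f)-b(f')}=0.
  \end{equation}
\end{definition}

The main theorem says that \eqref{eq:cross} is a \emph{consistent reduction}, that is, it propagates from the initial data.

\begin{theorem}[{\cite[Theorem~1.7]{AT26b}}]
  \label{th:principal}
  Let $b:D_N\to\R^n$ be a non-degenerate conjugate binet.
  If \eqref{eq:cross} holds for the crosses in the two-dimensional coordinate planes, then $b$ is principal.
\end{theorem}

By the two theorems, generic initial data in $\R^n$ that satisfy \eqref{eq:cross} extend to a unique principal binet on $D_N$.
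This is the multi-dimensional consistency of principal binets.

The proof of Theorem~\ref{th:principal} in \cite{AT26b} lifts the initial data to the projective model of M\"obius geometry, by an existence result adapted from \cite{AT26a}.
It then shows that polarity with respect to a quadric propagates, and projects back.
Two other routes are indicated there for $n=3$, through line complexes and through discrete orthogonal coordinate systems.
They rest on a Lie lift and a M\"obius lift, respectively.
Our proof, in Section~\ref{sec:principal}, takes place in $\R^n$ and comes down to solving three linear equations for a point $c$ in each cube.
It can be read directly after Section~\ref{sec:preliminaries}.

The point $c$ itself is known.
For a binet that is already principal, Affolter and Techter deduce from the M\"obius lift that the face normals of a cube are concurrent \cite[Sections~5.1 and~6]{AT26b}.
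For circular nets, whose consistency follows from Miquel's theorem \cite{CDS97}, the common point is the center of the circumscribed sphere.
The link between orthogonal edges and concurrent normals is also classical for orthologic tetrahedra, see \cite{Sch09}.
Our observation is that the concurrency follows directly from nine of the twelve orthogonality conditions of a cube, and so proves the theorem.

\section{Conjugate binets}
\label{sec:conjugate}

\subsection{Technical preliminaries}
\label{sec:preliminaries}

By a \emph{cube} we mean an elementary 3-cube of $\Z^N$.
A \emph{corner} consists of a vertex of a cube and its three neighbors in that cube.

\begin{definition}
  \label{def:nondegenerate}
  A conjugate binet is \emph{non-degenerate} if
  \begin{enumerate}[noitemsep]
  \item \label{itm:points} the four points $b(v)$ of a corner are never coplanar,
  \item \label{itm:planes} the four planes $\square b(v)$ of a corner never have a common point in $\RP^n$,
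  \item \label{itm:faces} two faces that share an edge have distinct points.
  \end{enumerate}
\end{definition}

By \ref{itm:faces}, the planes of adjacent vertices share a line.
Since two lines in a projective plane always meet, \ref{itm:planes} then says that the central plane of a corner meets the other three in three lines that form a triangle.
The vertices of this triangle are the points of the three faces at the corner.

Hence, for any three vertices $u,u',u''$ of a face $f$,
\begin{equation}
  \label{eq:face}
  \square b(f)=b(u)\vee b(u')\vee b(u''),\qquad
  b(f)=\square b(u)\cap\square b(u')\cap\square b(u''),
\end{equation}
and for the three faces $f,f',f''$ of a cube at a vertex $w$,
\begin{equation}
  \label{eq:vertex}
  b(w)=\square b(f)\cap\square b(f')\cap\square b(f''),\qquad
  \square b(w)=b(f)\vee b(f')\vee b(f'').
\end{equation}
These formulas are the 3D-system of \cite[Section~3]{AT26b}.

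\begin{remark}
  Definition~\ref{def:nondegenerate} asks no more than \cite{AT26b} does.
  Conditions \ref{itm:planes} and \ref{itm:faces} follow from Definition~2.1 there, which also requires any three vertices of a face to span a plane.
  Given this, \ref{itm:points} excludes only cubes that lie in a single plane.
  In such a cube the eighth point is not determined by the other seven, so the 3D-system is not defined.
\end{remark}

The \emph{height} of a vertex is the sum of the absolute values of its coordinates.
Every edge, face or higher-dimensional cell of $\Z^N$ has a unique highest vertex, its \emph{top}.
The cells with top $w$ correspond to the sets of directions in which $w$ has a non-zero coordinate: they are spanned by one step towards the origin in each direction of the set.

Initial data are propagated by applying \eqref{eq:face} and \eqref{eq:vertex} to the faces and cubes with top $w$, in order of increasing height of $w$.
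As usual, we call the data \emph{generic} if this process meets no degeneracy.
That is, no intersection is larger than a point, no span is smaller than a plane, and the part of $b$ known at each stage satisfies \ref{itm:points}--\ref{itm:faces}.
For data in $\R^n$ we also require that no point at infinity occurs.

\subsection{Multi-dimensional consistency}
\label{sec:consistency}

Let $w$ be a vertex of an elementary 4-cube, and let $Q$ be the set of its other fifteen vertices.
Each of the six faces at $w$ has three vertices in $Q$.
Note that any three vertices of a face that lie in $Q$ are part of a corner in $Q$.

The first lemma and its proof are classical \cite{DS97}, see also \cite[Theorem~4]{BS07}.
We include the proof because we need explicit hypotheses.

\begin{lemma}
  \label{lem:points}
  Assign a point of $\RP^n$ to each vertex in $Q$, so that every face in $Q$ is planar and no corner in $Q$ is.
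  Then the six planes spanned by the faces at $w$ have a common point.
\end{lemma}

\begin{proof}
  Label the points $x,x_i,x_{ij},x_{ijk}$, where $x$ is opposite to $w$ and indices denote shifts.
  Let $\{i,j,k,l\}=\{1,2,3,4\}$.
  By planarity, all points lie in $S=x\vee x_1\vee\dots\vee x_4$.

  Suppose that $\dim S=4$.
  The 3-space $H_i=x_i\vee x_{ij}\vee x_{ik}\vee x_{il}$ contains every point with an index $i$.
  The span $H_i\vee H_j$ contains $x$, hence also $x_k$ and $x_l$, so it is $S$.
  Thus $H_i\cap H_j$ is a plane, namely $x_{ij}\vee x_{ijk}\vee x_{ijl}$.
  The four hyperplanes $H_i$ of $S$ have a common point, and it lies on all six planes.

  If $\dim S=3$, write $x,x_1,\dots,x_4$ as the images of five independent points of $\RP^4$ under a central projection onto $S$.
  The span of each lifted corner at $x$ projects bijectively onto $S$.
  This lifts the four cubes at $x$, compatibly on common faces.
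  These cubes contain all faces in $Q$, so the first case applies to the lift.
  The six lifted planes project onto planes, so their common point is not the center of projection, and its image is the required point.
\end{proof}

For $n=3$ the next lemma is the duality between point and hyperplane lattices of \cite[Section~3]{DS00}.
One projection extends it to all $n$.

\begin{lemma}
  \label{lem:planes}
  Assign a plane $P(u)\subset\RP^n$ to each $u\in Q$, so that adjacent planes share a line, the planes of every face in $Q$ have a common point, and those of no corner in $Q$ do.
  Then the three planes of each face at $w$ meet in one point, and these six points are coplanar.
\end{lemma}

\begin{proof}
  As in Section~\ref{sec:preliminaries}, each corner gives a triangle in its central plane, which proves the first claim.
  For $n=3$ the second claim is the dual of Lemma~\ref{lem:points}.

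  Let $n>3$, and suppose that four of the six points span a 3-space $T$.
  Choose a subspace of dimension $n-4$ that misses $T$ and the finitely many 3-spaces $P(u)\vee P(u')$ with $u,u'$ adjacent.
  The projection $\pi$ from this subspace onto $\RP^3$ is injective on each of these 3-spaces.
  So $\pi P(u)\cap\pi P(u')=\pi\bigl(P(u)\cap P(u')\bigr)$, and the triangle of each corner remains a triangle.
  Hence the planes $\pi P(u)$ satisfy the hypotheses with $n=3$.
  But their six points span $\pi T=\RP^3$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:conjugate}]
  We propagate by increasing height and maintain the incidences $b(d')\in\square b(d)$ for $d\sim d'$.
  A vertex with at most two non-zero coordinates belongs to the initial data, as does any face of which it is the top.
  So let $w$ have at least three non-zero coordinates.

  Every edge with a top lower than $w$ lies in two known faces, so its two planes share a line.
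  For a face with top $w$, the intersection in \eqref{eq:face} is therefore that of two lines in a plane.
  For a cube with top $w$, the intersection in \eqref{eq:vertex} is that of three planes in the 3-space spanned by the corner opposite to $w$.
  Neither is empty, so for generic data each such cube proposes one point $b(w)$ and one plane $\square b(w)$.

  Two of these cubes that differ in a single direction lie in a 4-cube with top $w$.
  They propose the same point by Lemma~\ref{lem:points} and the same plane by Lemma~\ref{lem:planes}.
  Exchanging one direction at a time shows that all proposals agree.
  Thus the incidences hold for all faces with top $w$, and the process yields a conjugate binet.
  It is unique because every step is forced.
\end{proof}

\section{Principal binets}
\label{sec:principal}

Within a single cube, each edge lies in two faces and so carries one condition \eqref{eq:cross}.

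\begin{lemma}
  \label{lem:cube}
  Assign points $b(d)\in\R^n$ to the vertices and faces of a cube, so that the four vertex points of every face are coplanar and those of no corner are.
  If \eqref{eq:cross} holds at the nine edges that avoid a vertex $w$, then it holds at all twelve edges.
\end{lemma}

\begin{proof}
  Let $a_1,a_2,a_3$ be the edge vectors at the vertex $v$ opposite to $w$.
  By \eqref{eq:cross}, the number $\lambda_i=\sca{a_i,b(f)}$ is the same for both faces $f$ that contain the $i$-th edge at $v$.
  Since the $a_i$ are linearly independent, there is a point $c\in\R^n$ with
  \[
    \sca{a_i,c}=\lambda_i,\qquad i=1,2,3.
  \]
  We claim that, for each of the six faces $f$,
  \begin{equation}
    \label{eq:center}
    b(f)-c\quad\text{is orthogonal to the plane of } f.
  \end{equation}
  For the three faces at $v$ this holds by the choice of $c$.
  A face $f$ at $w$ has two consecutive edges that avoid $w$.
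  Let $a$ be the vector of either one, and let $f'$ be the other face containing that edge.
  Then $f'$ is a face at $v$, and so
  \[
    \sca{a,b(f)-c}=\sca{a,b(f)-b(f')}+\sca{a,b(f')-c}=0.
  \]
  The two edges span the plane of $f$, which proves \eqref{eq:center}.

  Now let $f,f'$ be the faces at any edge.
  By \eqref{eq:center}, both $b(f)-c$ and $b(f')-c$ are orthogonal to that edge, and hence so is their difference.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:principal}]
  The faces containing an edge $e=(v,v')$ have distinct points on the line $\square b(v)\cap\square b(v')$.
  So if \eqref{eq:cross} holds for one cross at $e$, it holds for all crosses at $e$, as noted in \cite[Remark~4.1]{AT26b}.

  We find such a cross by induction on the height of the top $w$ of $e$.
  If $w$ has at most two non-zero coordinates, then $e$ lies in a coordinate plane, and the hypothesis provides the cross.
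  Otherwise $e$ lies in a cube with top $w$.
  The nine edges of this cube that avoid $w$ have lower tops, so they satisfy \eqref{eq:cross} by induction.
  By Lemma~\ref{lem:cube}, so does $e$.
\end{proof}

\begin{remark}
  Orthogonality is compatible with our genericity assumptions for all $N,n\ge3$.
  Take polygons $\gamma_1,\dots,\gamma_N:\Z\to\R^3\subset\R^n$ such that any three of all their edge vectors are linearly independent, and put $b(v)=\sum_i\gamma_i(v_i)$.
  The faces are parallelograms, and after a translation none of their planes contains the origin.
  Let $b(f)$ be the pole of the plane of $f$ with respect to the unit sphere of $\R^3$.
  Then $\sca{b(v),b(f)}=1$ whenever $v\sim f$, which gives both the planarity at the vertices and \eqref{eq:cross}.
  Conditions \ref{itm:points} and \ref{itm:faces} follow from the independence of the edge vectors, and \ref{itm:planes} is the polar of \ref{itm:points}.
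\end{remark}

\end{document}
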